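# Higher idempotent completion of Soergel bimodules from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recio proved that Soergel bimodules and singular Soergel bimodules have the same 2-categorical idempotent completion. We give a short proof from the definitions. The key step reads a tensor in a Bott–Samelson bimodule as an operator on the polynomial ring. This replaces the classification theorems of Soergel and Williamson by a one-line identity. The proof covers every Coxeter system. It needs neither reflection faithfulness nor the invertibility of the orders of parabolic subgroups.

## 1. The theorem

Let $(W,S)$ be a Coxeter system with a realization $(V,\{\alpha_s\},\{\alpha_s^\vee\})$ over a commutative ring $\Bbbk$. Let $R=\operatorname{Sym}(V)$, with $V$ in degree 2. For $J\subset S$, let $R^J$ be the ring of $W_J$-invariants. As in [W] and [R, §4.1], all subsets $J$ are *finitary*, meaning that $W_J$ is finite. Its longest element is $w_J$.

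The Demazure operators are $\partial_s(f)=(f-sf)/\alpha_s$. As this formula presupposes, $\alpha_s$ is not a zero divisor. Directly from the formula, $\partial_s$ is $R^s$-linear of degree $-2$, has kernel $R^s$, and satisfies

$$
\partial_s^2=0,\qquad \partial_s(sf)=-\partial_s(f),\qquad \partial_s(fg)=\partial_s(f)\,g+s(f)\,\partial_s(g). \tag{1}
$$

The 2-category $\mathbf{SBim}$ has one object, $R$. Its 1-morphisms are the direct summands of finite sums of shifts of the Bott–Samelson bimodules $R\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_n}}R$.

The 2-category $\mathbf{sSBim}$ has objects $R^J$. Its 1-morphisms are obtained in the same way from the singular Bott–Samelson bimodules

$$
R^{I_0}\otimes_{R^{J_1}}R^{I_1}\otimes_{R^{J_2}}\cdots\otimes_{R^{J_n}}R^{I_n},
\qquad I_0\subset J_1\supset I_1\subset\cdots\subset J_n\supset I_n. \tag{2}
$$

In both cases, composition is tensor product and 2-morphisms are degree-preserving bimodule maps. The proof is unchanged if maps of all degrees are allowed. By a 2-category we mean a bicategory, and we suppress associators and unitors. We write $\operatorname{Kar}$ for the 2-categorical idempotent completion of Gaiotto and Johnson-Freyd [GJF], whose definition is recalled in §4.

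**Theorem.** *Suppose that for every finitary $J$, with $d=\ell(w_J)$, the following hold.*

- **(N)** *Every product of more than $d$ operators $\partial_s$ with $s\in J$ is zero.*
- **(D)** *There are $s_1,\dots,s_d\in J$ and $p\in R$ with $\partial_{s_1}\cdots\partial_{s_d}(p)=1$.*

*Then the inclusion $\mathbf{SBim}\hookrightarrow\mathbf{sSBim}$ induces an equivalence*

$$
\operatorname{Kar}(\mathbf{SBim})\xrightarrow{\ \simeq\ }\operatorname{Kar}(\mathbf{sSBim}).
$$

*The resulting 2-functor $\mathbf{sSBim}\to\operatorname{Kar}(\mathbf{sSBim})\simeq\operatorname{Kar}(\mathbf{SBim})$ is fully faithful, and it extends the canonical 2-functor on $\mathbf{SBim}$. Thus $\mathbf{sSBim}$ is a partial 2-categorical idempotent completion of $\mathbf{SBim}$.*

**This contains Theorem A of Recio [R].** That theorem has the same conclusion, for balanced, reflection faithful realizations satisfying generalized Demazure surjectivity.

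Generalized Demazure surjectivity says that $\partial_{s_1}\cdots\partial_{s_d}\colon R\to R^J$ is onto when $s_1\cdots s_d$ is a reduced expression for $w_J$. This gives (D).

In a balanced realization the $\partial_s$ satisfy the braid relations [EW; EKLP1, §3.2]. These relations are already used in [R] to define the operator above independently of the reduced expression. They give (N) as follows. A word in $J$ of length greater than $d$ is not reduced. Let $us$ be its shortest non-reduced initial segment, with $s$ a single letter. By Matsumoto's theorem, braid moves turn $u$ into a word ending in $s$. Now use $\partial_s^2=0$.

## 2. Previous work and what is new

Recio's proof [R, §4.1] has three steps.

1. It exhibits $R^J$ as a 2-categorical retract of $R$, using the product of the positive roots divided by $|W_J|$.
2. It uses Williamson's classification of singular Soergel bimodules [W, Theorem 3 and §7.4], which extends Soergel's [S], to show that $R\otimes_{R^J}R$ is a Soergel bimodule. It also takes as known that $\mathbf{SBim}\to\mathbf{sSBim}$ is an equivalence on Hom-categories.
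3. It applies Décoppet's criterion for a 2-functor to induce an equivalence of completions [Déc, Lemma A.2.4].

The difficulty lies in step 2. There are more direct proofs that $R\otimes_{R^J}R$ is a summand of a Bott–Samelson bimodule. Elias [E] treats type $A$ by analysing the graph of reduced expressions of $w_J$. Abe [A, §2.3] treats all types under freeness and GKM assumptions. He identifies $R\otimes_{R^J}R$ with the structure algebra of a moment graph, using support filtrations. He then builds a retraction inductively and verifies it by localization. Related split inclusions are constructed in [EKLP2], within the theory of singular reduced expressions.

**What is new here is the proof.** Its central observation is that the evident inclusion $R\otimes_{R^J}R\to R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_d}}R$, followed by

$$
f_0\otimes f_1\otimes\cdots\otimes f_d\ \longmapsto\ f_0\circ\partial_{s_1}\circ f_1\circ\cdots\circ\partial_{s_d}\circ f_d,
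$$

is the classical isomorphism $R\otimes_{R^J}R\cong\operatorname{End}_{R^J}(R)$. Hence the inclusion splits. The retraction is essentially Abe's, but in this form its verification is immediate. I have not found this argument in the literature.

No classification, Hom formula, support filtration, localization or Krull–Schmidt property is used. As a result, the theorem holds under (N) and (D) alone.

The remaining ingredients are known, and we give short proofs of them so that no work is left to a citation. Lemma 1 is a form of Demazure's Frobenius theorem ([Dem]; see also [EKLP1]), and our proof compresses the classical triangularity argument. Lemma 4 is an explicit form of Décoppet's criterion. The general idea of computing with Soergel bimodules in the nil Hecke ring appears in [HW]. We do not discuss the separate results on foams in [R].

## 3. Bott–Samelson tensors as operators

Fix a finitary $J$, and choose $s_1,\dots,s_d$ and $p$ as in (D). Put

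$$
A=R^J,\qquad \partial=\partial_{s_1}\cdots\partial_{s_d}.
$$

Replacing $p$ by a homogeneous component, we may assume it has degree $2d$. By (N), we have $\partial_s\partial=0=\partial\partial_s$ for all $s\in J$. The first equality shows that the $A$-linear map $\partial$ takes values in $A$. Since $\partial(p)=1$, the map

$$
\pi_J\colon R\to R^J,\qquad \pi_J(r)=\partial(pr), \tag{3}
$$

is a degree-zero $R^J$-linear retraction of the inclusion $R^J\subset R$.

We regard elements of $R$ as multiplication operators on $R$. Composition on either side then makes $\operatorname{End}_A(R)$ an $R$-bimodule.

**Lemma 1.** *The $R$-bimodule map*

$$
\Phi\colon R\otimes_AR\to\operatorname{End}_A(R),\qquad a\otimes b\mapsto a\circ\partial\circ b,
$$

*is bijective.*

*Proof.* For $s\in J$, (1) gives $b\,\partial_s(r)-\partial_s(b)\,r=\partial_s(s(b)\,r)$. The operator $\partial$ kills the right side, so

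$$
\Phi(a\otimes b)\circ\partial_s=\Phi(a\otimes\partial_s(b)). \tag{4}
$$

Call a product of operators $\partial_s$ with $s\in J$ a *word*. The empty word is the identity. Repeated use of the Leibniz rule writes $\partial\circ p$ as a left $R$-linear combination of words. Evaluating at $1$ shows that the empty word has coefficient $\partial(p)=1$. Thus

$$
\Phi(1\otimes p)=\mathrm{id}+\sum_{E\text{ nonempty}}c_E\,E,\qquad c_E\in R.
$$

We claim that every word $D$ lies in $\operatorname{im}\Phi$, and argue by downward induction on its length. Words of length greater than $d$ are zero. In general,

$$
D=\Phi(1\otimes p)\circ D-\sum_{E\text{ nonempty}}c_E\,ED.
$$

The first term lies in $\operatorname{im}\Phi$ by (4), and the others do by induction. This proves the claim.

In particular, $\mathrm{id}=\Phi(\sum_i a_i\otimes b_i)$ for some $a_i,b_i\in R$. That is,

$$
r=\sum_i a_i\,\partial(b_ir)\qquad\text{for all }r\in R. \tag{5}
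$$

Applying any $T\in\operatorname{End}_A(R)$ to (5) gives $T=\Phi(\sum_iT(a_i)\otimes b_i)$. So $\Phi$ is surjective.

Finally, every $z\in R\otimes_AR$ satisfies

$$
z=\sum_{i,j}\partial\bigl(b_i\,\Phi(z)(b_j)\bigr)\,a_i\otimes a_j.
$$

Indeed, for $z=u\otimes v$ the coefficient is $\partial(b_iu)\,\partial(b_jv)$, and the identity is (5) applied to both $u$ and $v$. So $\Phi$ is injective. ∎

**Lemma 2.** *The graded bimodule $R\otimes_AR$ is a direct summand of*

$$
B=R\otimes_{R^{s_1}}R\otimes\cdots\otimes_{R^{s_d}}R.
$$

*Proof.* The case $J=\emptyset$ is trivial. Otherwise, define $R$-bimodule maps

$$
R\otimes_AR\xrightarrow{\ \iota\ }B\xrightarrow{\ \Psi\ }\operatorname{End}_A(R)
$$

by

$$
\begin{aligned}
\iota(a\otimes b)&=a\otimes1\otimes\cdots\otimes1\otimes b,\\
\Psi(f_0\otimes\cdots\otimes f_d)&=f_0\circ\partial_{s_1}\circ f_1\circ\cdots\circ\partial_{s_d}\circ f_d.
\end{aligned}
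$$

They are well defined because $A\subset R^{s_i}$ and $\partial_{s_i}$ is $R^{s_i}$-linear. By inspection,

$$
\Psi\circ\iota=\Phi.
$$

So $\Phi^{-1}\Psi$ is a retraction of $\iota$. It preserves degrees, because both $\Phi$ and $\Psi$ send elements of degree $n$ to operators of degree $n-2d$. ∎

**Corollary 3.** *$\mathbf{SBim}$ is the full sub-2-category of $\mathbf{sSBim}$ on the object $R$.*

*Proof.* Every Bott–Samelson bimodule has the form (2). Conversely, take a bimodule (2) with $I_0=I_n=\emptyset$. By (3), each inner factor $R^{I_i}$ is a summand of $R$ as a graded $R^{I_i}$-bimodule. It is therefore also a summand as an $(R^{J_i},R^{J_{i+1}})$-bimodule. Hence (2) is a summand of

$$
R\otimes_{R^{J_1}}R\otimes\cdots\otimes_{R^{J_n}}R
\;\cong\;(R\otimes_{R^{J_1}}R)\otimes_R\cdots\otimes_R(R\otimes_{R^{J_n}}R).
$$

By Lemma 2, this is a summand of a Bott–Samelson bimodule. So the two 2-categories have the same 1-morphisms $R\to R$. Their 2-morphisms agree by definition. ∎

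## 4. Moving a 2-idempotent along a retraction

We first recall the definition of $\operatorname{Kar}(\mathcal C)$ [GJF; R, §2], for a 2-category $\mathcal C$ whose Hom-categories are idempotent complete. Juxtaposition denotes horizontal composition and a dot denotes vertical composition. The symbol $1$ denotes an identity.

An **object** is a *2-idempotent* on an object $x$ of $\mathcal C$. This is a 1-morphism $e\colon x\to x$ with 2-morphisms $\mu\colon ee\Rightarrow e$ and $\delta\colon e\Rightarrow ee$ satisfying

$$
\begin{aligned}
&\text{(K1)}&&\mu\cdot(\mu1)=\mu\cdot(1\mu),\\
&\text{(K2)}&&(\delta1)\cdot\delta=(1\delta)\cdot\delta,\\
&\text{(K3)}&&(\mu1)\cdot(1\delta)=\delta\cdot\mu\quad\text{and}\quad(1\mu)\cdot(\delta1)=\delta\cdot\mu,\\
&\text{(K4)}&&\mu\cdot\delta=1.
\end{aligned}
$$

A **1-morphism** $(x,e)\to(x',e')$ is a *bimodule*. This is a 1-morphism $M\colon x\to x'$ with actions $e'M\Rightarrow M$, $Me\Rightarrow M$ and coactions $M\Rightarrow e'M$, $M\Rightarrow Me$. We also write $\mu$ for the actions and $\delta$ for the coactions. They must satisfy (K1)–(K3) with the triple product $eee$ replaced by each of $e'e'M$, $e'Me$ and $Mee$. They must also satisfy (K4) for $e'M$ and for $Me$.

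A **2-morphism** is a 2-morphism of $\mathcal C$ that commutes with the actions and coactions.

The identity of $(x,e)$ is the bimodule $e$. The composite of bimodules $N$ and $M$ over $e$ is the image of the idempotent

$$
NM\xRightarrow{\ 1\delta\ }NeM\xRightarrow{\ \mu1\ }NM, \tag{6}
$$

with the induced outer actions and coactions.

The canonical 2-functor $\mathcal C\to\operatorname{Kar}(\mathcal C)$ sends $x$ to $(x,1_x)$. It is fully faithful. Indeed, for an action and coaction of $1_x$, (K1) reads $\mu\cdot\mu=\mu$, and (K4) then forces $\mu=\delta=1$.

**Lemma 4.** *Suppose given $f\colon c\to x$ and $g\colon x\to c$ in $\mathcal C$, together with $\phi\colon fg\Rightarrow1_x$ and $\gamma\colon1_x\Rightarrow fg$ such that $\phi\cdot\gamma=1$. Then every 2-idempotent $e$ on $x$ is equivalent in $\operatorname{Kar}(\mathcal C)$ to a 2-idempotent on $c$ with underlying 1-morphism $gef$.*

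*Proof.* We construct the new 2-idempotent and both halves of the equivalence at once. Let $(f_1,g_1,\phi_1,\gamma_1)=(f,g,\phi,\gamma)$. Let $f_0=g_0=1_x$, and let $\phi_0,\gamma_0$ be identities. For $i,j,k\in\{0,1\}$, put $e_{ij}=g_i\,e\,f_j$ and

$$
\begin{aligned}
\mu_{ijk}&=g_i\,[\mu\cdot(e\phi_je)]\,f_k\ \colon\ e_{ij}e_{jk}\Rightarrow e_{ik},\\
\delta_{ijk}&=g_i\,[(e\gamma_je)\cdot\delta]\,f_k\ \colon\ e_{ik}\Rightarrow e_{ij}e_{jk}.
\end{aligned}
$$

These maps satisfy (K4), since $\phi_j\cdot\gamma_j=1$ and $\mu\cdot\delta=1$.

They also satisfy (K1)–(K3) for every triple product $e_{ij}e_{jk}e_{kl}$. To see this, omit the outer factors $g_i$ and $f_l$. By the interchange law, each required identity is the corresponding identity for $e$, composed with the following maps.

| Identity for $e$ | Precomposed with | Postcomposed with |
|---|---|---|
| (K1) | $e\phi_je\phi_ke$ | $1$ |
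| (K2) | $1$ | $e\gamma_je\gamma_ke$ |
| (K3), first | $e\phi_je$ | $e\gamma_ke$ |
| (K3), second | $e\phi_ke$ | $e\gamma_je$ |

Now $e_{00}$ is the given 2-idempotent $e$. The identities just checked say that $e_{11}=gef$ is a 2-idempotent on $c$, and that $e_{01}$ and $e_{10}$ are bimodules between the two.

By (K3), the idempotent (6) on $e_{ij}e_{ji}$ equals $\delta_{iji}\cdot\mu_{iji}$. By (K4), the maps $\mu_{iji}$ and $\delta_{iji}$ split this idempotent, with image $e_{ii}$. By (K1)–(K3), both maps commute with the outer actions and coactions. So the composite of $e_{ij}$ and $e_{ji}$ is isomorphic, as a bimodule, to the identity $e_{ii}$. Thus $e_{01}$ and $e_{10}$ are inverse equivalences. ∎

## 5. Proof of the theorem

By Corollary 3 and the definition of the completion, $\operatorname{Kar}(\mathbf{SBim})$ is the full sub-2-category of $\operatorname{Kar}(\mathbf{sSBim})$ whose objects are the 2-idempotents on $R$.

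For any object $R^J$, consider the singular Bott–Samelson bimodules

$$
f={}_{R^J}R_R,\qquad g={}_RR_{R^J}.
$$

Then $fg$ is $R$, viewed as an $R^J$-bimodule. Let $\gamma\colon R^J\to R$ be the inclusion and let $\phi=\pi_J$. By (3), $\phi\cdot\gamma=1$. Lemma 4 shows that every 2-idempotent on $R^J$ is equivalent to one on $R$.

The inclusion $\operatorname{Kar}(\mathbf{SBim})\to\operatorname{Kar}(\mathbf{sSBim})$ is therefore fully faithful and essentially surjective, so it is an equivalence. The remaining assertions follow because the canonical 2-functors to the completions are fully faithful and commute with the inclusions. ∎

## 6. Remarks

**The image of $R^J$.** Take $e$ to be the identity in Lemma 4. This shows that $R^J$ corresponds to the 2-idempotent $R\otimes_{R^J}R$ in $\mathbf{SBim}$, with

$$
\mu(a\otimes r\otimes b)=a\,\partial(pr)\otimes b,\qquad \delta(a\otimes b)=a\otimes1\otimes b.
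$$

If 2-morphisms of nonzero degree are allowed, one may instead take $\phi=\partial$ and $\gamma(1)=p$. When $p$ is the product of the positive roots divided by $|W_J|$, this recovers the formulas in [R].

**Further cases covered.** Conditions (N) and (D) hold for $S_n$ acting on $\Bbbk^n$ over any commutative ring, including $\mathbb Z$. Here $p$ is a product of staircase monomials, one for each block of $J$.

They also hold for the real geometric representation of any Coxeter group, with $p$ as in [R]. This representation need not be reflection faithful. For example, in the infinite dihedral case every reflection fixes the same line.

## References

- **[A]** N. Abe, *On one-sided singular Soergel bimodules*, arXiv:2004.09014.
- **[Déc]** T. D. Décoppet, *Multifusion categories and finite semisimple 2-categories*, J. Pure Appl. Algebra 226 (2022); arXiv:2012.15774.
- **[Dem]** M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973), 287–301.
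- **[E]** B. Elias, *Thicker Soergel calculus in type A*, Proc. Lond. Math. Soc. 112 (2016); arXiv:1009.2120.
- **[EKLP1]** B. Elias, H. Ko, N. Libedinsky, L. Patimo, *Demazure operators for double cosets*, arXiv:2307.15021.
- **[EKLP2]** B. Elias, H. Ko, N. Libedinsky, L. Patimo, *Singular light leaves*, arXiv:2401.03053.
- **[EW]** B. Elias, G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016); arXiv:1309.0865.
- **[GJF]** D. Gaiotto, T. Johnson-Freyd, *Condensations in higher categories*, arXiv:1905.09566.
- **[HW]** X. He, G. Williamson, *Soergel calculus and Schubert calculus*, Bull. Inst. Math. Acad. Sin. (N.S.) 13 (2018), 317–350.
- **[R]** I. Recio, *Higher idempotent completion for Soergel bimodules*, arXiv:2508.00767.
- **[S]** W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007), 501–525.
- **[W]** G. Williamson, *Singular Soergel bimodules*, Int. Math. Res. Not. (2011); arXiv:1010.1283.
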